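\documentclass[reprint,amsmath,amssymb,prd,twocolumn,nofootinbib]{revtex4-2}
\usepackage{bm}
\usepackage[colorlinks]{hyperref}

\begin{document}

\title{\bf Bounds on tidal charges from dipole radiation on the brane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ringdown observations restrict the negative tidal charge $q$ of a braneworld black hole of mass $m$ to $\beta\equiv q/m^{2}\gtrsim-0.38$, assuming that the projected bulk Weyl tensor is not perturbed.
We show that the same assumption, applied to the inspiral, forces a tidal charge to emit dipole radiation.
More generally, if the null components of the Weyl term keep their sign, the Bianchi identity requires the radiated power, divided by $q$, to be at least $2/3$ of the squared acceleration. No field equation for the Weyl term is needed.
The effect enters the gravitational wave phase at $-1$PN order.
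Published posteriors for GW230529, which are marginalised over masses and spins, then give $\beta\gtrsim-1.6\times10^{-3}$ at better than $90\%$ credibility, for a black hole with an uncharged neutron star companion.
This is about $230$ times tighter than the ringdown bound.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Black holes (BHs) in general relativity (GR) are described by very few parameters, and so any additional ``hair'' would point directly to new physics. Extra dimensions provide one of the simplest candidates. In the braneworld scenario, matter is confined to a four-dimensional brane while gravity extends into a five-dimensional bulk~\cite{RS}. The field equations on the brane then contain a projection $E_{\mu\nu}$ of the bulk Weyl tensor~\cite{SMS}. They admit BH solutions of Kerr-Newman form, with the squared electric charge replaced by a tidal charge $q$~\cite{Dadhich,Aliev}. Negative values of $\beta\equiv q/m^{2}$, where $m$ is the BH mass, have no counterpart in Einstein-Maxwell theory and are the signature of this model.

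Observations have so far left considerable room for such values. The ringdown of GW150914 suggested $q/4m^{2}\gtrsim-0.05$, i.e., $\beta\gtrsim-0.2$, when the mass and spin were taken from a GR analysis~\cite{MGC}. Mishra, Carullo and Chakraborty~\cite{MCC} included the correlations with mass and spin, and the best of their ten events gave $\beta>-0.38$ at $90\%$ credibility. The shadow of Sgr~A* limits a negative charge at the level of $10^{-1}$, at two standard deviations~\cite{Vagnozzi}. The inspiral has been studied through tidal heating, which constrains $q$ poorly with present data~\cite{KC}, and through forecasts for extreme mass ratios~\cite{RKB}. All of these gravitational wave (GW) studies neglect the perturbation of $E_{\mu\nu}$ and solve a Teukolsky-type equation, which describes only the multipoles $l\geq2$.

For an electric charge, much stronger limits are known to follow from the $l=1$ sector. Dipole radiation enters the phase one post-Newtonian (PN) order before the quadrupole~\cite{Cardoso,BYC}, and Gao \emph{et al.}~\cite{Gao} have used it to bound the electric charge in GW230529. That argument rests on Maxwell's equations. A tidal charge has no gauge field, and the brane equations do not determine the evolution of $E_{\mu\nu}$. It is therefore not evident that a tidal charge radiates at all.

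In this paper we show that it does, under a hypothesis on $E_{\mu\nu}$ that is implied by the one used in Refs.~\cite{MGC,MCC,KC,RKB}. The tidal field has vanishing null energy along the two radial null directions. If the null energy cannot change sign, these two components must remain zero at first order. This removes just enough unknowns for the Bianchi identity to close in the dipole sector. At second order, the same sign condition bounds the flux by Larmor's expression. We combine this inequality with the published analysis of GW230529~\cite{Sanger} and improve the bound on negative tidal charges by two orders of magnitude. We perform no new analysis of strain data.

Section~\ref{sec2} states our assumptions and obtains the tidal field of a binary. Section~\ref{sec3} derives the flux inequality and the resulting waveform. The observational bounds are given in Section~\ref{sec4}, and we conclude in Section~\ref{sec5}.

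\emph{Notations and Conventions:} The signature is $(-,+,+,+)$ and $G=c=1$. Components labelled $t,r,A$ refer to the orthonormal spherical frame, with $A,B$ tangent to the sphere. The radial unit vector is $\bm n$, while $D_{A}$ and $\oint$ denote the derivative and the integral on the unit sphere. Dots and primes stand for $\partial_{t}$ and $\partial_{r}$, and $\langle\cdot\rangle$ is the average over one orbit. We write $\sigma=\mathrm{sign}\,q$.

\section{Braneworld Black Holes in a Binary}\label{sec2}

In this section we recall the geometry of a single BH, specify what is assumed about the Weyl term, and find its form close to a binary.

\subsection{Geometry on the brane and the Weyl term}

Outside matter, the brane metric obeys $G_{\mu\nu}+E_{\mu\nu}=0$~\cite{SMS}. The tensor $\tau_{\mu\nu}\equiv-E_{\mu\nu}/8\pi$ thus acts as a stress tensor. The symmetries of the Weyl tensor and the Bianchi identity give
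\begin{equation}\label{cons}
\tau^{\mu}{}_{\mu}=0~,\qquad\nabla_{\mu}\tau^{\mu\nu}=0~.
\end{equation}
These are four differential equations for nine components. The rotating BH~\cite{Aliev} is the Kerr-Newman metric with $\Delta=r^{2}-2mr+a^{2}+q$. For this solution
\begin{equation}\label{type}
\tau_{\mu\nu}=\rho\,(\gamma_{\mu\nu}-h_{\mu\nu})~,
\end{equation}
where $\rho=q/[8\pi(r^{2}+a^{2}\cos^{2}\theta)^{2}]$. Here $h_{\mu\nu}$ projects on a timelike two-plane, and $\gamma_{\mu\nu}=g_{\mu\nu}-h_{\mu\nu}$ on the orthogonal spacelike plane. Far from the BH, the nonzero components are
\begin{equation}\label{static}
\tau_{0}^{tt}=-\tau_{0}^{rr}=\rho_{0}~,\quad\tau_{0}^{AB}=\rho_{0}\delta^{AB}~,\quad\rho_{0}=\frac{q}{8\pi r^{4}}~.
\end{equation}

Since Eq.~(\ref{cons}) is underdetermined, every dynamical calculation needs a further assumption. The usual one is $\delta E_{\mu\nu}=0$, adopted both for the ringdown~\cite{MGC,MCC} and for the inspiral~\cite{KC,RKB}. Because $E_{\mu\nu}$ is nonzero in the background, this statement requires a choice of frame. In a Teukolsky-type equation, it is the tetrad components whose perturbations are dropped. If these components are unchanged in some gauge and some tetrad, the following invariant condition holds.

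\medskip
\noindent\textbf{(F)} \emph{The Weyl term keeps the algebraic form (\ref{type}), with $\sigma\rho\geq0$. The function $\rho$ and the two planes are otherwise arbitrary.}
\medskip

For a null vector $k^{\mu}$, Eq.~(\ref{type}) gives $\tau_{\mu\nu}k^{\mu}k^{\nu}=2\rho\,\gamma_{\mu\nu}k^{\mu}k^{\nu}$. Hence (F) implies the weaker condition

\medskip
\noindent\textbf{(S)} \emph{$\sigma\,\tau_{\mu\nu}k^{\mu}k^{\nu}\geq0$ for every null vector $k^{\mu}$.}
\medskip

Up to the overall sign, (F) is the algebraic part of the Rainich conditions~\cite{Rainich,MW}. An additional differential condition is needed to obtain a Maxwell field from them, and we do not impose it.

Our remaining assumptions are the standard ones of PN theory~\cite{Burke,Blanchet} --- (i) the fields have matched near-zone and wave-zone expansions in the orbital velocity, which start from the field of bodies at rest, (ii) there is no incoming radiation, and (iii) the bodies keep their masses and charges during the inspiral.

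\subsection{Tidal field in the near zone}\label{near}

Consider bodies with masses $m_{i}$, tidal charges $q_{i}=\beta_{i}m_{i}^{2}$ and positions $\bm z_{i}(t)$, on a circular orbit of separation $d$ and angular frequency $\Omega$. We set $M=m_{1}+m_{2}$, $\eta=m_{1}m_{2}/M^{2}$ and $v=(M\Omega)^{1/3}$. At distances of order $d$, and to leading order in $v$, space is flat, the bodies are points and $\tau^{\mu\nu}$ is static. We need only its behaviour for $d\ll r\ll\Omega^{-1}$, which we write as
\begin{equation}\label{match}
\tau^{tt}=\frac{q}{8\pi r^{4}}\left(1+\frac{4\bm X\cdot\bm n}{r}+\dots\right)~.
\end{equation}
This defines the total charge $q$ and its centre $\bm X(t)$.

Our main case is a neutral companion, meaning one that affects the Weyl term only through its gravitational potential, which is $O(v^{2})$. The leading field is then Eq.~(\ref{static}) centred on the first body. Expanding $|\bm x-\bm z_{1}|^{-4}$ gives $q=q_{1}$ and $\bm X=\bm z_{1}$.

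Under (F) a charged companion can be treated as well. We take the static field to share the rotation and reflection symmetries of the two points, to decay at infinity, and to vanish only at isolated points. Since $\tau^{ti}=0$, the vector $\partial_{t}$ lies in the timelike plane. Therefore
\begin{equation}
\tau^{tt}=\frac{\sigma|\bm e|^{2}}{8\pi}~,\qquad\tau^{ij}=\frac{\sigma}{8\pi}\left(|\bm e|^{2}\delta^{ij}-2e^{i}e^{j}\right)~,
\end{equation}
for a vector $\bm e$ that is defined up to sign. Space with isolated points removed is simply connected, so the sign can be chosen continuously. Conservation becomes
\begin{equation}
\bm e\times(\nabla\times\bm e)-\bm e\,(\nabla\cdot\bm e)=0~.
\end{equation}
The two terms are orthogonal, and so each vanishes.

By reflection symmetry, $\bm e$ is either meridional or azimuthal at each point off the axis. It is asymptotically radial near a charged body, and hence meridional everywhere by continuity. The curl of an axisymmetric meridional field is azimuthal, so $\bm e\times(\nabla\times\bm e)=0$ forces $\nabla\times\bm e=0$. Thus $\bm e$ is the gradient of a harmonic function. That function extends across the zeros of $\bm e$, and has simple poles at the bodies because $|\bm e|\simeq\sqrt{|q_{i}|}/|\bm x-\bm z_{i}|^{2}$ there. Liouville's theorem then gives
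\begin{equation}
\bm e=\sum_{i}Q_{i}\frac{\bm x-\bm z_{i}}{|\bm x-\bm z_{i}|^{3}}~,\qquad Q_{i}=\pm\sqrt{|q_{i}|}~.
\end{equation}
For $Q_{1}+Q_{2}\neq0$, comparison with Eq.~(\ref{match}) yields
\begin{equation}\label{centre}
q=\sigma(Q_{1}+Q_{2})^{2}~,\qquad\bm X=\frac{Q_{1}\bm z_{1}+Q_{2}\bm z_{2}}{Q_{1}+Q_{2}}~.
\end{equation}
The neutral companion corresponds to $Q_{2}=0$.

\section{Dipole radiation and the inspiral waveform}\label{sec3}

We now determine the energy carried by the Weyl term in the wave zone, and then its effect on the GW phase.

\subsection{Lower bound on the flux}

In units of $\Omega^{-1}$ the orbit has size $\Omega d=v$, whereas the mass is $\Omega M=v^{3}$. At fixed $\Omega r$ the metric is therefore flat up to $O(v^{3})$. Through relative order $v^{2}$ we may impose Eq.~(\ref{cons}) and (S) in flat spacetime. We expand
\begin{equation}\label{expand}
\tau^{\mu\nu}=\tau_{0}^{\mu\nu}+\epsilon\,\tau_{1}^{\mu\nu}+\epsilon^{2}\tau_{2}^{\mu\nu}+o(\epsilon^{2})~,
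\end{equation}
where $\epsilon>0$ counts powers of $v$ and is set to one at the end. The coefficients are smooth for $r>0$ and periodic in $t$, and $\tau_{0}$ is given by Eq.~(\ref{static}) with $q\neq0$.

The two radial null components are
\begin{equation}
N_{\pm}=\tau^{tt}\mp2\tau^{tr}+\tau^{rr}=\epsilon N^{(1)}_{\pm}+\epsilon^{2}N^{(2)}_{\pm}+\dots~.
\end{equation}
As $\tau^{tr}=(N_{-}-N_{+})/4$, the outgoing flux is $N_{-}/4$ and the incoming flux is $N_{+}/4$. We also define the mean power and the mean charge seen at radius $r$,
\begin{equation}
P=r^{2}\Big\langle\oint\tau^{tr}\Big\rangle~,\qquad\bar q(r)=-2r^{4}\Big\langle\oint\tau^{rr}\Big\rangle~.
\end{equation}
The boundary conditions are as follows.

(a) \emph{Matching.} The $l=1$ part of $r\,\tau_{1}^{tt}/\rho_{0}$ tends to $4\bm X\cdot\bm n$ as $r\to0$, in accordance with Eq.~(\ref{match}).

(b) \emph{No incoming energy.} $r^{2}\langle\oint N_{+}^{(2)}\rangle\to0$ as $r\to\infty$.

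(c) \emph{No screening.} The first-order part $\bar q^{(1)}(r)$ has the same finite limit as $r\to0$ and as $r\to\infty$.

Condition (c) holds whenever $\tau_{1}$ is a linear response to the orbital motion, since it then averages to zero. We will see that it is also automatic under (F).

Our central result is that \emph{Eq.~(\ref{cons}), condition (S) and (a)--(c) imply, at leading order,}
\begin{equation}\label{larmor}
\frac{P}{q}\geq\frac{2}{3}\,\big\langle|\ddot{\bm X}|^{2}\big\rangle~.
\end{equation}
The derivation has four steps. It uses the conservation law in the spherical frame,
\begin{align}
&\dot\tau^{tt}+\frac{(r^{2}\tau^{tr})'}{r^{2}}+\frac{D_{A}\tau^{tA}}{r}=0~,\label{ct}\\
&\dot\tau^{tr}+\frac{(r^{2}\tau^{rr})'}{r^{2}}+\frac{D_{A}\tau^{rA}-\tau^{A}{}_{A}}{r}=0~,\label{cr}\\
&\dot\tau^{tA}+\frac{(r^{3}\tau^{rA})'}{r^{3}}+\frac{D_{B}\tau^{AB}}{r}=0~,\label{cA}
\end{align}
together with the trace condition $\tau^{A}{}_{A}=\tau^{tt}-\tau^{rr}$.

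\textit{The radial null components ---} Averaging Eq.~(\ref{cr}) over time and angles, and using the trace condition, gives
\begin{equation}\label{sumrule}
\bar q\,'(r)=-r^{3}\Big\langle\oint(N_{+}+N_{-})\Big\rangle~.
\end{equation}
Since $N_{\pm}$ vanish at zeroth order, (S) requires $\sigma N^{(1)}_{\pm}\geq0$. By (c), the first-order part of Eq.~(\ref{sumrule}) integrates to zero over $0<r<\infty$. The integrand has a fixed sign, and therefore
\begin{equation}\label{N1}
N^{(1)}_{+}=N^{(1)}_{-}=0
\end{equation}
at every point.

Under (F), Eq.~(\ref{N1}) follows directly. In that case $N_{\pm}$ equals $2\rho$ times the squared projection of a radial null vector on the spacelike plane, and this projection is $O(\epsilon)$. Equation~(\ref{sumrule}) then shows that (c) holds.

With the trace condition, Eq.~(\ref{N1}) means that $\tau_{1}^{tr}=0$, $\tau_{1}^{rr}=-\tau_{1}^{tt}$ and $\delta_{AB}\tau_{1}^{AB}=2\tau_{1}^{tt}$.

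\textit{The dipole sector ---} Equations~(\ref{ct})--(\ref{cA}) do not mix different multipoles or parities, so we may project on the even-parity $l=1$ sector. There is no trace-free tensor harmonic with $l=1$. The most general form of this part of $\tau_{1}$ is therefore
\begin{align}
\tau_{1}^{tt}=-\tau_{1}^{rr}&=\rho_{0}\,\bm f\cdot\bm n~,&\tau_{1}^{AB}&=\rho_{0}\,(\bm f\cdot\bm n)\,\delta^{AB}~,\nonumber\\
\tau_{1}^{tA}&=\rho_{0}\,s^{A}~,&\tau_{1}^{rA}&=\rho_{0}\,w^{A}~.
\end{align}
Here $\bm f,\bm s,\bm w$ are Cartesian vectors depending on $(t,r)$, and $s^{A}=D^{A}(\bm s\cdot\bm n)$ is the tangential part of $\bm s$. Using $D_{A}s^{A}=-2\bm s\cdot\bm n$, and likewise for $\bm w$, the three conservation equations become
\begin{equation}\label{system}
\bm s=\frac{r}{2}\dot{\bm f}~,\quad\bm w=-\frac{r}{2}\bm f'~,\quad\dot{\bm s}+\bm w'+\frac{\bm f-\bm w}{r}=0~.
\end{equation}
This system is closed. Eliminating $\bm s$ and $\bm w$ gives
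\begin{equation}
\ddot{\bm f}-\bm f''+\frac{2}{r^{2}}\bm f=0~.
\end{equation}
Solving for each Fourier mode, the general periodic solution is
\begin{equation}\label{fsol}
\bm f=4\left(\frac{\bm U}{r}+\dot{\bm U}\right)+4\left(\frac{\bm W}{r}-\dot{\bm W}\right)+\bm c\,r^{2}~.
\end{equation}
Here $\bm U=\bm U(t-r)$ and $\bm W=\bm W(t+r)$ are periodic, $\bm W$ has zero mean, and $\bm c$ is constant. From Eq.~(\ref{system}),
\begin{align}
\bm s-\bm w&=\bm c\,r^{2}-4r\ddot{\bm W}+4\dot{\bm W}-\frac{2}{r}(\bm U+\bm W)~,\label{sminus}\\
\bm s+\bm w&=-\bm c\,r^{2}+4r\ddot{\bm U}+4\dot{\bm U}+\frac{2}{r}(\bm U+\bm W)~.\label{splus}
\end{align}

\textit{The second-order flux ---} The tensor $\tau_{2}$ is not determined, but (S) bounds it. Consider the slightly tilted null vectors
\begin{equation}
k^{\mu}_{\pm}=\left(1,\ \pm\sqrt{1-\epsilon^{2}|\bm b|^{2}}\;\bm n+\epsilon\,\bm b\right)~,
\end{equation}
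where $\bm b$ is any tangential vector, and define $V_{\pm}^{A}=\tau_{1}^{tA}\mp\tau_{1}^{rA}$. By Eqs.~(\ref{static}) and (\ref{N1}),
\begin{equation}
\frac{\tau_{\mu\nu}k_{\pm}^{\mu}k_{\pm}^{\nu}}{\epsilon^{2}}=N^{(2)}_{\pm}-2V_{\pm}^{A}b_{A}+2\rho_{0}|\bm b|^{2}+o(1)~.
\end{equation}
Divided by $\rho_{0}$, this must be non-negative. The choice $b^{A}=V_{\pm}^{A}/2\rho_{0}$ gives
\begin{equation}\label{CS}
\frac{N^{(2)}_{\pm}}{\rho_{0}}\geq\frac{|V_{\pm}|^{2}}{2\rho_{0}^{2}}~.
\end{equation}
We now integrate over the sphere. Vector harmonics are orthogonal, so discarding all but the even $l=1$ part of $V_{\pm}$ can only decrease the right-hand side. With $\oint s^{A}s_{A}=(8\pi/3)|\bm s|^{2}$, we find
\begin{equation}\label{Ibound}
I_{\pm}(r)\equiv\frac{r^{2}}{4q}\Big\langle\oint N^{(2)}_{\pm}\Big\rangle\geq\frac{\big\langle|\bm s\mp\bm w|^{2}\big\rangle}{24\,r^{2}}~.
\end{equation}

\textit{The boundary conditions ---} By (b), $I_{+}\to0$ at infinity. Equations~(\ref{sminus}) and (\ref{Ibound}) then force $\bm c=0$ and $\ddot{\bm W}=0$, and hence $\bm W=0$. Condition (a) now gives $\bm U=\bm X(t-r)$. The power starts at second order, where $P/q=I_{-}-I_{+}$, and by the average of Eq.~(\ref{ct}) it does not depend on $r$. Taking $r\to\infty$ and using Eq.~(\ref{splus}),
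\begin{equation}
\frac{P}{q}=\lim_{r\to\infty}I_{-}(r)\geq\frac{16}{24}\big\langle|\ddot{\bm X}|^{2}\big\rangle~,
\end{equation}
which is Eq.~(\ref{larmor}).

The constant cannot be improved. Indeed, $\sigma$ times the Maxwell stress tensor of a point charge $\sqrt{|q|}$ moving along $\bm X(t)$ satisfies all the hypotheses, and gives equality by Larmor's formula.

\subsection{Reaction force and other closures}

The coefficient $2/3$ can be checked without any second-order information. Following Dirac's use of the momentum flux~\cite{Dirac}, the force on the contents of a sphere is $F^{i}=-r^{2}\oint\tau^{ij}n_{j}$. For the outgoing solution found above, at first order,
\begin{align}
\bm F&=-\frac{q}{6r^{2}}(2\bm w-\bm f)=-\frac{2q}{3r}\ddot{\bm X}(t-r)\nonumber\\
&=-\frac{2q}{3r}\ddot{\bm X}(t)+\frac{2q}{3}\dddot{\bm X}(t)+O(r)~.
\end{align}
The first term is the inertia of the field outside the sphere, and does no work on average. The second is the Abraham-Lorentz force, whose mean rate of work is $-\frac{2}{3}q\langle|\ddot{\bm X}|^{2}\rangle$. Besides the choice of outgoing waves, this calculation uses only Eq.~(\ref{N1}). The effect is thus already present if $\delta E_{\mu\nu}=0$ is imposed only at linear order, and only on two components.

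It is convenient to write $P=\frac{2}{3}\kappa\,q\langle|\ddot{\bm X}|^{2}\rangle$, so that our result reads $\kappa\geq1$. This can also hold when (S) fails. For instance, the holographic stress tensor of a string hanging into anti-de Sitter space has static energy density $\sqrt{\lambda}/(12\pi^{2}r^{4})$ and radiates the power $\sqrt{\lambda}\,|\ddot{\bm X}|^{2}/2\pi$, where $\lambda$ is the 't~Hooft coupling~\cite{Mikhailov,Athanasiou}. These values correspond to $q=2\sqrt{\lambda}/3\pi$ and $\kappa=9/8$.

\subsection{Waveform model for the inspiral}

Let $\alpha_{i}=Q_{i}/m_{i}$, so that $\beta_{i}=\sigma\alpha_{i}^{2}$. We work to first order in the $\beta_{i}$, and may therefore use Newtonian orbits in the dipole flux. Equation~(\ref{centre}) gives
\begin{equation}
q\,|\ddot{\bm X}|^{2}=\sigma(\alpha_{1}-\alpha_{2})^{2}\frac{m_{1}^{2}m_{2}^{2}}{d^{4}}=\sigma(\alpha_{1}-\alpha_{2})^{2}\eta^{2}v^{8}~.
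\end{equation}
Since $\tau_{\mu\nu}$ enters Einstein's equations as an ordinary source, $P$ adds to the quadrupole flux in the balance law for the orbital energy $\mathcal{E}=-\eta Mv^{2}/2$. Hence
\begin{align}
\dot{\mathcal{E}}&=-\frac{32}{5}\eta^{2}v^{10}\left(1+\frac{B}{v^{2}}\right)~,\label{balance}\\
B&=\frac{5}{48}\,\sigma\kappa\,(\alpha_{1}-\alpha_{2})^{2}~.\label{B}
\end{align}
A negative tidal charge radiates negative effective energy, and so slows the inspiral.

The conversion to a phase is standard~\cite{BYC}. For $|B|\ll v^{2}$, Eq.~(\ref{balance}) integrates to
\begin{equation}
t=t_{c}-\frac{5M}{256\,\eta v^{8}}\left(1-\frac{4B}{5v^{2}}\right)~.
\end{equation}
In the stationary phase approximation $d\Psi/df=2\pi t$, where the GW frequency is $f=v^{3}/\pi M$. A second integration gives
\begin{equation}\label{phase}
\Psi=\Psi_{\rm GR}+\frac{3}{128\,\eta}\,\delta\hat\varphi_{-2}\,v^{-7}~,\qquad\delta\hat\varphi_{-2}=-\frac{4}{7}B~.
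\end{equation}
For a neutral companion, writing $\beta=\beta_{1}$, we obtain
\begin{equation}\label{map}
\delta\hat\varphi_{-2}=-\frac{5}{84}\,\kappa\beta~,\qquad|\beta|\leq\frac{84}{5}\,|\delta\hat\varphi_{-2}|~.
\end{equation}
The omitted terms are of higher order in $v$ or in $\beta$. They include the effect of the $q/r^{2}$ potential on the orbit, which is smaller than the term in Eq.~(\ref{phase}) by a factor of order $v^{4}$. This is the usual accuracy at which parametrised tests are mapped to specific theories, and its reliability is examined in Ref.~\cite{PY}.

\section{Constraints on the tidal charge}\label{sec4}

By Eqs.~(\ref{B}) and (\ref{phase}), the most informative systems have a long inspiral and contain two bodies of different kinds.

\textit{Analysis with GW230529 ---} This signal most likely came from a BH of about $3.6\,M_{\odot}$ and a neutron star of about $1.4\,M_{\odot}$~\cite{GW230529}, and we adopt that interpretation. S\"anger \emph{et al.}~\cite{Sanger} analysed it above $20$~Hz with precisely the phase (\ref{phase}). They used a uniform prior on $\delta\hat\varphi_{-2}$ and marginalised over all other parameters. The relation (\ref{map}) is linear and involves neither the masses nor the spins. For each $\kappa$, their posterior is thus a rescaled posterior for $\beta$ under a uniform prior. It includes the correlations with the intrinsic parameters, whose importance was stressed in Ref.~\cite{MCC}.

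Table~\ref{tab} lists their medians, their $90\%$ intervals (which we read as equal-tailed), and the posterior probability $Q_{\rm GR}$ that $\delta\hat\varphi_{-2}<0$. To compare with Ref.~\cite{MCC} we restrict the prior to $\beta<0$, i.e., to $\delta\hat\varphi_{-2}>0$. If $u$ is the upper end of the interval, then for every $\kappa\geq1$,
\begin{equation}\label{cred}
\mathrm{Prob}\left(\beta>-\frac{84}{5}u\;\Big|\;\beta<0\right)\geq1-\frac{0.05}{1-Q_{\rm GR}}~.
\end{equation}
The right-hand side exceeds $90\%$ for all four waveform models.

\begin{table}[tb]
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lcccc}
\hline\hline
Model & $10^{5}\,\delta\hat\varphi_{-2}$ & $Q_{\rm GR}$ & $10^{3}\beta_{\rm min}$ & Credibility\\
\hline
SEOBHM & $2.5^{+7.2}_{-6.1}$ & $23\%$ & $-1.6$ & $>93\%$\\
PhenomXPHM & $0.1^{+8.7}_{-6.8}$ & $49\%$ & $-1.5$ & $>90\%$\\
SEOBNSBH & $4.6^{+22}_{-6.8}$ & $14\%$ & $-4.5$ & $>94\%$\\
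PhenomXPT & $14^{+27}_{-12}$ & $3\%$ & $-6.9$ & $>94\%$\\
\hline\hline
\end{tabular}
\caption{Lower bounds on the tidal charge of the primary of GW230529. The second and third columns are from Table~II of Ref.~\cite{Sanger}. The last two follow from Eq.~(\ref{cred}).}
\label{tab}
\end{table}

The last two models include tidal deformabilities, on the secondary and on both bodies respectively, which the data do not constrain. Reference~\cite{Sanger} finds that they agree with the first two models once the deformabilities are restricted to realistic values, and adopts the first two for its results. We do the same and take the weaker of these,
\begin{equation}\label{main}
\beta\gtrsim-1.6\times10^{-3}~.
\end{equation}
This is about $230$ times tighter than $\beta>-0.38$. Even the weakest entry of Table~\ref{tab} gains a factor of $55$. The expansion in $B$ is consistent, since $v^{2}\simeq0.013$ at $20$~Hz, so that $|B|/v^{2}\lesssim0.013$ throughout the band.

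In dimensionful terms, Eq.~(\ref{main}) gives $\sqrt{|q|}\lesssim0.2$~km for $m_{1}\simeq3.6\,M_{\odot}$. The ringdown bound corresponds to about $56$~km for the $62\,M_{\odot}$ remnant of GW150914.

The opposite sign provides a rough check of the normalisation. The lower end of the SEOBHM interval gives $\beta\lesssim6\times10^{-4}$, or $\sqrt{\beta}\lesssim0.025$. This agrees with the limit $0.024$ on the electric charge-to-mass parameter found from the same event in Ref.~\cite{Gao}. We claim no improvement for electric charges.

\textit{Charge of the companion ---} Under (F), the neutrality of the neutron star can be relaxed. For negative charges, Eqs.~(\ref{B}) and (\ref{phase}) give
\begin{equation}\label{triangle}
\sqrt{|\beta_{1}|}\leq\sqrt{|\beta_{2}|}+\sqrt{\tfrac{84}{5}\,\delta\hat\varphi_{-2}}~.
\end{equation}
In the case $Q_{1}+Q_{2}=0$, which was excluded in Section~\ref{near}, we have directly $|\beta_{1}|=(m_{2}/m_{1})^{2}|\beta_{2}|\leq|\beta_{2}|$.

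The charge of a neutron star can in turn be bounded with Eq.~(\ref{balance}). The pulsar J1738+0333 has a mass of about $1.46\,M_{\odot}$ and orbits a $0.18\,M_{\odot}$ white dwarf every $8.5$ hours, so that $v^{2}=1.4\times10^{-6}$. Its intrinsic orbital period derivative is $(-25.9\pm3.2)\times10^{-15}$, while GR predicts $-27.7^{+1.5}_{-1.9}\times10^{-15}$~\cite{Freire}. The ratio of the two is $1+B/v^{2}$. Hence $B/v^{2}=-0.065\pm0.134$, and $|B|<0.47\,v^{2}$ at three standard deviations.

We take the white dwarf to be neutral, since it is weakly gravitating and linearised braneworld gravity contains no $1/r^{2}$ potential~\cite{GT}. The pulsar then has $|\beta|<6.4\times10^{-6}$. If the secondary of GW230529, whose mass is similar, obeys the same limit, Eq.~(\ref{triangle}) gives $|\beta_{1}|\lesssim(0.0025+0.0404)^{2}\simeq1.8\times10^{-3}$. The bound is thus almost unchanged.

\textit{Wide binaries ---} For $B<0$, the right-hand side of Eq.~(\ref{balance}) changes sign at $v^{2}=|B|$. A circular binary with a neutral companion therefore expands whenever
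\begin{equation}
d>\frac{48\,M}{5\,|\beta|}~.
\end{equation}
(An expansion driven instead by enhanced BH evaporation was discussed in Ref.~\cite{McWilliams}.) For $\beta<-0.13$, a system like GW230529 could not have spiralled inward even at $20$~Hz. If it evolved by radiation alone from a nearly circular orbit wider than one solar radius, then $|\beta|\lesssim10^{-4}$. This last number depends on the unknown formation history, and we do not include it in our result.

\section{Conclusions}\label{sec5}

We have shown that the assumption used to compute the ringdown of braneworld BHs has a much larger consequence in the inspiral. If the projected Weyl tensor keeps its algebraic form, an accelerated tidal charge radiates at least at the Larmor rate in magnitude. The same holds if it keeps only the sign of its null components and responds linearly to the motion. The resulting $-1$PN term in the phase turns the published analysis of GW230529 into the bound $\beta\gtrsim-1.6\times10^{-3}$, with the correlations with masses and spins included.

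The result has two limitations. First, like the earlier GW bounds, it rests on a hypothesis about the Weyl term which has not been derived from a bulk solution. For a bulk that violates (S), the data constrain only the product $\kappa\beta$. A charge as large as $|\beta|=0.38$ would then require the dipole flux to cancel to about $0.4\%$ of the Larmor value.

Second, the bound refers to the primary of GW230529, which is lighter than the remnants studied in Ref.~\cite{MCC}. It applies to those remnants if $|\beta|$ is a non-increasing function of the BH mass. This includes a universal $\beta$, as well as the universal $q$ adopted in Ref.~\cite{KC}, for which the remnant of GW150914 must have $|\beta|\lesssim10^{-5}$. If instead the charge varies freely from one BH to another, ringdown measurements remain necessary, in particular for binaries with $\alpha_{1}=\alpha_{2}$, on whose flux our inequality places no lower limit.

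\end{document}
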